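\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{question}{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title[Torsion in low degrees]{Torsion in the low-degree homology of Milnor fibers of reduced arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homology of the Milnor fiber of a reduced hyperplane arrangement can have $p$-torsion for any prime $p$, but in the known examples the dimension and the homological degree grow with $p$. We show that this growth is unnecessary: every finite abelian group is a direct summand of the third homology group of the Milnor fiber of a reduced arrangement in $\C^5$. We also find an arrangement of $18$ hyperplanes in $\C^4$ whose Milnor fiber has $3$-torsion in its second homology group. In both cases, the torsion comes from translated components of characteristic varieties.
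\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\A$ be a central arrangement of hyperplanes in $\C^\ell$, let $Q(\A)$ be its reduced defining polynomial, and let $F(\A)=Q(\A)^{-1}(1)$ be its Milnor fiber. The complement of $\A$ has torsion-free homology, but the Milnor fiber need not.

Torsion was first found for non-reduced polynomials, by Cohen, Denham, and Suciu \cite{CDS}. Their idea is that a component of a characteristic variety which is translated by a character of order $p$ loses its translation in characteristic $p$, and that the resulting extra homology is $p$-torsion in a cyclic cover. Denham and Suciu \cite{DS} then obtained reduced examples for every $p$ by \emph{polarization}, which replaces each multiple hyperplane by a pencil. Li and Liu \cite{LL} adapted this to the case where $p$ divides the number of hyperplanes. Each pencil requires a new variable, so in these examples both the dimension and the homological degree grow with $p$.

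In low degrees, much less is known. Yoshinaga \cite{Yo} found $2$-torsion in $H_1(F(\A);\Z)$ for the icosidodecahedral arrangement. According to \cite{Sug}, this is still the only reduced line arrangement known to have torsion there. Moreover, Xie, Yu, and Zheng \cite{XYZ} have shown that reducedness is a strong constraint in degree one: if $\A$ has rank at least $3$, the eigenvalues of the monodromy on $H_1(F(\A);\C)$ have order at most $5$. These results leave the following question open.

\begin{question}
For a fixed degree $q$, is there a bound on the primes $p$ for which $H_q(F(\A);\Z)$ has $p$-torsion, as $\A$ ranges over all reduced arrangements?
\end{question}

We show that the answer is negative for every $q\ge3$, and that in these degrees any torsion group can be prescribed as a summand.

\begin{theo}
\label{theo:main}
Let $\Gamma$ be a finite abelian group, and let $q\ge 3$. Then there is a reduced arrangement $\A$ in $\C^{q+2}$ for which $\Gamma$ is a direct summand of $H_q(F(\A);\Z)$.
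\end{theo}

The dimension $q+2$ is the least possible, since a Milnor fiber in $\C^\ell$ has the homotopy type of an $(\ell-1)$-complex. For an odd prime $p$, we obtain an arrangement of $4p+4$ hyperplanes in $\C^5$ for which the $p$-primary torsion of $H_3(F(\A);\Z)$ is exactly $\Z/p$.

The proof uses a substitute for polarization which needs only two new variables. Let $\B$ be an essential arrangement in $\C^\ell$, defined by linear forms $\alpha_H$. Let $\ba=(a_H)$ be positive integers with sum $N$, and let $F_\ba$ be the Milnor fiber of $\prod_H\alpha_H^{a_H}$. For $k\ge2$ and general constants $c_{H,i}$, the polynomial
\begin{equation}
\label{eq:lift}
(y^k-w^k)\prod_{H\in\B}\ \prod_{i=1}^{a_H}\bigl(\alpha_H(x)-c_{H,i}\,w\bigr)
\end{equation}
defines a reduced arrangement $\B(\ba,k)$ of $N+k$ hyperplanes in $\C^{\ell+2}$.

\begin{theo}
\label{theo:transfer}
Let $\A=\B(\ba,k)$, where $k$ is a multiple of $N$, and let $p$ be a prime not dividing $N+k$. Then, for $j\le\ell$, the groups
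\[
H_j(F(\A);\Z)\qquad\text{and}\qquad H_{j-2}(F_\ba;\Z)\oplus H_{j-3}(F_\ba;\Z)
\]
have isomorphic $p$-primary torsion.
\end{theo}

A suitable $k$ exists whenever $p\nmid N$. In that case, all of the $p$-torsion of the multi-arrangement reappears in a reduced one, two degrees higher. This construction cannot produce such torsion below degree $3$. For $p=3$, a second construction, based on the Hesse pencil, reaches degree $2$.

\begin{theo}
\label{theo:hesse}
Let $\omega$ be a primitive cube root of unity, and let $\A$ be the arrangement of $18$ hyperplanes in $\C^4$ defined by
\begin{equation}
\label{eq:eighteen}
z_2z_3(z_2+z_3)\,(z_4^3-z_1^3)\,\bigl(z_4^3+(z_2+z_3)^3\bigr)
\prod_{a,b=0}^{2}(z_1+\omega^az_2+\omega^bz_3).
\end{equation}
Then $H_2(F(\A);\Z)$ has $3$-torsion.
\end{theo}

To our knowledge, this is the first reduced arrangement shown to have odd torsion in degree less than $3$. We do not settle the Question for $q=1$ or $q=2$.

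Section~\ref{sec:covers} collects the facts we need about local systems. In Section~\ref{sec:lift} we compute the twisted homology of the complement of $\B(\ba,k)$, and deduce Theorem~\ref{theo:transfer}. Section~\ref{sec:monomial} treats the arrangements which supply the torsion. Theorems~\ref{theo:main} and~\ref{theo:hesse} are proved in Sections~\ref{sec:proofmain} and~\ref{sec:hesse}.

\section{Local systems and cyclic covers}
\label{sec:covers}

We first fix notation and recall some standard tools. For background on arrangements and their Milnor fibers, see \cite{OT} and \cite{CS}.

\subsection{Weights}
\label{subsec:weights}
Write $M(\A)$ for the complement of $\A$, and $U(\A)$ for its image in projective space. Then $M(\A)\cong U(\A)\times\C^*$, and both spaces have torsion-free homology.

Let $R$ be a commutative ring. A family of units $\bt=(t_H)_{H\in\A}$, called \emph{weights}, determines a rank one local system $R_\bt$ on $M(\A)$, with monodromy $t_H$ about $H$. Its monodromy along the factor $\C^*$ is $\prod_H t_H$. If this product is $1$, then $R_\bt$ descends to $U(\A)$. If $1-\prod_H t_H$ is a unit, then $H_*(M(\A);R_\bt)=0$. When all the weights are equal to $\zeta$, we write $R_\zeta$.

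\subsection{The Milnor fiber}
\label{subsec:milnor}
Let $n=|\A|$. The Milnor fiber is the $n$-fold cyclic cover of $U(\A)$ in which all meridians act by the same generator, see \cite{CS}. Thus
\begin{equation}
\label{eq:shapiro}
H_*(F(\A);R)\cong H_*\bigl(U(\A);R[s]/(s^n-1)\bigr),
\end{equation}
where every weight is $s$.

Let $\Z_p$ denote the $p$-adic integers. Suppose $p\nmid n$, and let $\cO$ be the ring obtained from $\Z_p$ by adjoining a primitive $n$-th root of unity. This is a discrete valuation ring with uniformizer $p$, and the $n$-th roots of unity remain distinct in its residue field. In particular, $1-\zeta$ is a unit for each such root $\zeta\ne1$. From \eqref{eq:shapiro}, we obtain
\begin{equation}
\label{eq:split}
H_j(F(\A);\Z)\otimes\cO\cong\bigoplus_{\zeta^n=1}H_j(U(\A);\cO_\zeta).
\end{equation}
The number of summands $\Z/p^e$ in $H_j(F(\A);\Z)$ therefore equals the number of summands $\cO/p^e$ on the right. The term with $\zeta=1$ is free. Similarly, if $N$ divides $n$, then
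\begin{equation}
\label{eq:splitmulti}
H_j(F_\ba;\Z)\otimes\cO\cong\bigoplus_{\zeta^N=1}H_j(U(\B);\cO_{\zeta^\ba}),
\qquad\text{where } \zeta^\ba=(\zeta^{a_H})_{H\in\B}.
\end{equation}

\subsection{Hypersurfaces and bundles}
\label{subsec:tools}
Let $L$ be a local system on a complex manifold $X$, and let $S\subset X$ be a smooth, closed hypersurface. The Thom isomorphism gives the Gysin sequence
\begin{multline}
\label{eq:gysin}
H_{j-1}(S;L)\to H_j(X\setminus S;L)\to H_j(X;L)\\
\to H_{j-2}(S;L)\to H_{j-1}(X\setminus S;L).
\end{multline}

Next, let $X\to T$ be a fiber bundle with connected base and fiber $\Phi$, and suppose $H_j(\Phi;L)=0$ for $j<m$. By the Serre spectral sequence, $H_j(X;L)=0$ for $j<m$, and $H_m(X;L)$ is a module of coinvariants:
\begin{equation}
\label{eq:coinv}
H_m(X;L)\cong H_m(\Phi;L)_{\pi_1(T)}.
\end{equation}

Finally, a map which is surjective on fundamental groups is surjective on first homology, with any local coefficients on the target. This applies to the inclusion of the complement of an arrangement in that of a subarrangement.

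\section{From multi-arrangements to reduced arrangements}
\label{sec:lift}

As in the polarization of \cite{DS}, the polynomial \eqref{eq:lift} replaces a hyperplane of multiplicity $a_H$ by a pencil of $a_H$ hyperplanes. The difference is that the axes of all the pencils now lie in a single hyperplane, $w=0$. We will see that this hyperplane carries all the twisted homology below the top degree.

\subsection{Arrangements with normal crossings}
\label{subsec:nc}
An arrangement of affine hyperplanes in $\C^d$ is \emph{essential} if the linear parts of its equations span $(\C^d)^*$. It has \emph{normal crossings} if hyperplanes with a common point always have independent linear parts. No condition is imposed at infinity. For arrangements which are also in general position at infinity, the next lemma goes back to Hattori \cite{Ha}.

\begin{lem}
\label{lem:nc}
Let $X$ be the complement of an essential affine arrangement $\E$ in $\C^d$ with normal crossings. If $\zeta$ and $1-\zeta$ are units in $R$, then $H_j(X;R_\zeta)=0$ for $j<d$.
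\end{lem}

\begin{proof}
We use induction on $|\E|$. There is nothing to prove if $d=0$. Otherwise, pick a hyperplane $H=\{\alpha=0\}$ in $\E$. Let $X'$ be the complement of $\E'=\E\setminus\{H\}$, and let $X''=X'\cap H$. If $\E'$ is not essential, then $X\cong X''\times\C^*$, with monodromy $\zeta$ on the second factor, and all homology vanishes. So assume that $\E'$ is essential.

Let $\Sigma\subset\C$ be the finite set of values that $\alpha$ takes on those flats of $\E'$ on which it is constant. Since $\E$ has normal crossings, $0\notin\Sigma$. We claim that $\alpha\colon X'\to\C$ is a fiber bundle over $\C\setminus\Sigma$. For each flat $Z$ of $\E'$ on which $\alpha$ is not constant, including $Z=\C^d$, fix a vector $v_Z$ parallel to $Z$ with $d\alpha(v_Z)=1$. Near a point $x$ with $\alpha(x)\notin\Sigma$, take the constant field $v_Z$, where $Z$ is the smallest flat through $x$. A partition of unity glues these fields to a vector field $v$ on $\alpha^{-1}(\C\setminus\Sigma)$. It is bounded, it is tangent to each hyperplane of $\E'$, and it satisfies $d\alpha(v)=1$. The flows of the fields $\lambda v$, for $\lambda\in\C$, give the required local trivializations.

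Let $D_0$ be a closed disk about $0$ which misses $\Sigma$. Let $D_1$ be a closed topological disk which contains $\Sigma$ in its interior, and meets $D_0$ in a single boundary point $b$. For $D\subset\C$, write $X'_D=X'\cap\alpha^{-1}(D)$. By the claim,
\[
X\simeq X'_{D_0\setminus\{0\}}\cup X'_{D_1}
\qquad\text{and}\qquad
(X',X'')\simeq(X'_{D_1},X'_b).
\]
Let $L'$ be the local system on $X'$ with all weights $\zeta$. The system $R_\zeta$ on $X$ is the tensor product of $L'$ with the pullback by $\alpha$ of the system on $\C^*$ with monodromy $\zeta$. Hence it has no homology on $X'_{D_0\setminus\{0\}}\cong X''\times(D_0\setminus\{0\})$, and it is isomorphic to $L'$ on $X'_{D_1}$. By excision,
\[
H_j(X;R_\zeta)\cong H_j(X'_{D_1},X'_b;L')\cong H_j(X',X'';L').
\]

The non-empty intersections of $H$ with the members of $\E'$ are distinct, and they form an essential arrangement with normal crossings in $H$. By induction, both $H_j(X';L')$ and $H_{j-1}(X'';L')$ vanish for $j<d$. The exact sequence of the pair completes the proof.
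\end{proof}

\subsection{The two new variables}
\label{subsec:lift}
Let $\B$, $\ba$, and $k$ be as in the Introduction. The condition we impose on the constants in \eqref{eq:lift} is that the $N$ affine hyperplanes $\alpha_H=c_{H,i}$ in $\C^\ell$ be distinct and have normal crossings. This excludes only finitely many proper linear subspaces of $\C^N$.

\begin{prop}
\label{prop:lift}
Let $\A=\B(\ba,k)$ and $n=N+k$. Suppose $\zeta\in R$ satisfies $\zeta^n=1$, and $1-\zeta$ is a unit. Then
\[
H_j(U(\A);R_\zeta)\cong H_{j-2}(M(\B);R_{\zeta^\ba})\qquad\text{for } j\le\ell.
\]
\end{prop}

\begin{proof}
The hyperplane $w=0$ does not belong to $\A$. Let $S$ be its intersection with $U(\A)$. On $S$ we have $y\ne0$, and setting $y=1$ identifies $S$ with $M(\B)$. A meridian of $H$ in $M(\B)$ links each of the $a_H$ hyperplanes $\alpha_H=c_{H,i}w$ once, and links no other hyperplane of $\A$. Hence $R_\zeta$ restricts to $R_{\zeta^\ba}$ on $S$.

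Setting $w=1$ identifies $U(\A)\setminus S$ with the complement in $\C^{\ell+1}$ of the hyperplanes $\alpha_H(x)=c_{H,i}$ and the $k$ hyperplanes given by $y^k=1$. This affine arrangement is essential and has normal crossings. By Lemma~\ref{lem:nc}, $H_j(U(\A)\setminus S;R_\zeta)=0$ for $j\le\ell$. The result now follows from \eqref{eq:gysin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:transfer}]
Take $R=\cO$, as in \S\ref{subsec:milnor}, and let $\zeta\ne1$ be an $n$-th root of unity. Let $j\le\ell$. By Proposition~\ref{prop:lift} and \S\ref{subsec:weights}, the module $H_j(U(\A);\cO_\zeta)$ vanishes if $\zeta^N\ne1$. If $\zeta^N=1$, it is isomorphic to
\[
H_{j-2}(U(\B);\cO_{\zeta^\ba})\oplus H_{j-3}(U(\B);\cO_{\zeta^\ba}).
\]
Now compare \eqref{eq:split} with \eqref{eq:splitmulti}. In both, the term with $\zeta=1$ is torsion-free.
\end{proof}

\section{Translated tori and multiple fibers}
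\label{sec:monomial}

We will apply Proposition~\ref{prop:lift} to the arrangements used in \cite{CDS}. Their translated tori were found in \cite{Su} and \cite{Co}. To control the order of the torsion, we use the description of translated tori in terms of multiple fibers, which is developed in \cite{Di}, \cite{DS}, and \cite{LL}. We include a proof of the form we need.

\subsection{Deleted monomial arrangements}
\label{subsec:deleted}
For $r\ge2$, let $\B_r$ be the arrangement in $\C^3$ defined by
$x_1x_2(x_1^r-x_2^r)(x_1^r-x_3^r)(x_2^r-x_3^r)$.
Consider the function $\varphi\colon U(\B_r)\to\C^*$ given by
\begin{equation}
\label{eq:phi}
\varphi=\frac{x_2^r(x_3^r-x_1^r)}{x_1^r(x_3^r-x_2^r)}
=1+\frac{x_3^r(x_2^r-x_1^r)}{x_1^r(x_3^r-x_2^r)}.
\end{equation}
Let $e_H$ be the order of $\varphi$ along $H\in\B_r$. On the five factors of the defining polynomial, these orders are $-r$, $r$, $0$, $1$, and $-1$. For a unit $u\in R$, put $\bt(u)=(u^{e_H})$. Then $R_{\bt(u)}$ is the pullback by $\varphi$ of the local system on $\C^*$ with monodromy $u$.

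\begin{prop}
\label{prop:monomial}
There is a monic polynomial $P_r\in\Z[s]$ with the following property. If $u$ and $1-u$ are units in a commutative ring $R$, then there is a surjection
\[
H_1(U(\B_r);R_{\bt(u)})\to R/rR
\]
whose kernel is annihilated by $P_r(u)$.
\end{prop}

\begin{proof}
Write $U=U(\B_r)$ and $S=U\cap\{x_3=0\}$. By \eqref{eq:phi}, the fiber $\varphi^{-1}(1)$ is the connected curve $S$, with multiplicity $r$. In the coordinates $y_i=1/x_i$ on $U\setminus S$, the fiber over $c\ne0,1$ is obtained from the smooth projective curve
\[
y_1^r-c\,y_2^r+(c-1)\,y_3^r=0
\]
by removing the $3r$ points where $y_1y_2y_3=0$ and the $r^2$ points where $y_1^r=y_2^r=y_3^r$. These points stay distinct as $c$ varies. So $\varphi\colon U\setminus S\to\C\setminus\{0,1\}$ is a fiber bundle, whose fiber is connected and has finitely generated fundamental group.

Let $\gamma_0$ and $\gamma_1$ be the standard generators of $\pi_1(\C\setminus\{0,1\})$. The group $\pi_1(U)$ is the quotient of $\pi_1(U\setminus S)$ by the normal closure of a meridian of $S$, and $\varphi$ sends this meridian to a conjugate of $\gamma_1^r$. We obtain an exact sequence
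\[
1\to K\to\pi_1(U)\to G\to1,\qquad G=\langle\gamma_0,\gamma_1\mid\gamma_1^r\rangle,
\]
in which $K$ is finitely generated. The local system comes from the $G$-module $L=R$ on which $\gamma_0$ acts by $u$ and $\gamma_1$ acts trivially. The Hochschild--Serre spectral sequence gives an exact sequence
\[
\bigl(H_1(K;\Z)\otimes L\bigr)_G\to H_1(U;R_{\bt(u)})\to H_1(G;L)\to0.
\]

The presentation complex of $G$ has twisted chain complex $R\to R^2\to R$, with maps $c\mapsto(0,rc)$ and $(a,b)\mapsto(u-1)a$. Hence $H_1(G;L)=R/rR$.

Let $\theta$ be the automorphism of the finitely generated abelian group $H_1(K;\Z)$ induced by $\gamma_0$. Choose a monic polynomial $P_r\in\Z[s]$ which annihilates both $\theta$ and $\theta^{-1}$. On the $\gamma_0$-coinvariants of $H_1(K;\Z)\otimes L$, multiplication by $u$ agrees with the map induced by one of $\theta^{\pm1}$. So $P_r(u)$ annihilates these coinvariants, and therefore also the first term of the sequence.
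\end{proof}

\subsection{A family in $\C^5$}
\label{subsec:family}
For an odd prime $p$ and $u=-1$, the homology was computed exactly in \cite[\S7.1]{CDS}:
\begin{equation}
\label{eq:cds}
H_1(U(\B_p);\Z_{\bt(-1)})\cong(\Z/2)^{3p}\oplus\Z/p.
\end{equation}

\begin{cor}
\label{cor:family}
Let $p$ be an odd prime. Put $a_H=2$ for the hyperplanes of $\B_p$ given by $x_1^p=x_2^p$, and $a_H=1$ for the others. Then $\A=\B_p(\ba,2)$ consists of $4p+4$ hyperplanes in $\C^5$, and the $p$-primary torsion of $H_3(F(\A);\Z)$ is $\Z/p$.
\end{cor}

\begin{proof}
Here $N=4p+2$ and $n=4p+4$, so $p\nmid n$. Let $\zeta\ne1$ be an $n$-th root of unity in $\cO$. By Proposition~\ref{prop:lift}, we have $H_3(U(\A);\cO_\zeta)\cong H_1(M(\B_p);\cO_{\zeta^\ba})$. This vanishes unless $\zeta^N=1$, that is, unless $\zeta=-1$. In that case $\zeta^\ba=\bt(-1)$, and $H_0(U(\B_p);\cO_{\bt(-1)})=0$. So the module is $H_1(U(\B_p);\cO_{\bt(-1)})$, which is $\cO/p$ by \eqref{eq:cds}. Now apply \eqref{eq:split}.
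\end{proof}

\section{Proof of Theorem~\ref{theo:main}}
\label{sec:proofmain}

We may assume that $\Gamma=\Z/r_1\oplus\dots\oplus\Z/r_m$, with $m\ge1$ and each $r_i\ge2$. We will place these cyclic groups in different eigenspaces of the monodromy.

\subsection{Choosing the multiplicities}
\label{subsec:choice}
Let $\B$ be the product of $\B_{r_1},\dots,\B_{r_m}$ and the arrangement of coordinate hyperplanes in $\C^{q-3}$. It is essential, of rank $\ell=3m+q-3\ge q$.

For each prime $p$, the monic polynomial $P_{r_i}$ has only finitely many roots in $\overline{\F}_p$. So we can choose distinct primes $d_1,\dots,d_m$, not dividing $|\Gamma|$, such that $P_{r_i}$ has no root of order $d_i$ in $\overline{\F}_p$ for any $p$ dividing $|\Gamma|$. By the Chinese Remainder Theorem, there are positive integers $a_H$ such that, for each $i$,
\[
a_H\equiv
\begin{cases}
e_H \pmod{d_i}, &\text{if $H$ belongs to the factor $\B_{r_i}$,}\\
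0 \pmod{d_i}, &\text{otherwise.}
\end{cases}
\]
Finally, choose $k\ge2$ so that $n=N+k$ is divisible by $d_1\cdots d_m$ and prime to $|\Gamma|$. Let $\A'=\B(\ba,k)$.

\subsection{The torsion summands}
\label{subsec:summands}
Fix a prime $p$ dividing $|\Gamma|$, let $\cO$ be as in \S\ref{subsec:milnor}, and let $\zeta_i\in\cO$ be a root of unity of order $d_i$. Its image in the residue field also has order $d_i$, so $P_{r_i}(\zeta_i)$ is a unit. By Proposition~\ref{prop:monomial},
\[
H_1(U(\B_{r_i});\cO_{\bt(\zeta_i)})\cong\cO/r_i.
\]

Write $M(\B)=U(\B_{r_i})\times Y$, where $Y=(\C^*)^{q-2}\times\prod_{j\ne i}M(\B_{r_j})$. By the choice of $\ba$, the local system $\cO_{\zeta_i^\ba}$ is the pullback of $\cO_{\bt(\zeta_i)}$ from the first factor. The homology of $Y$ is free, and it is non-zero in degree $q-3$. By the K\"unneth formula and Proposition~\ref{prop:lift}, the module $\cO/r_i$ is a direct summand of
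\[
H_{q-2}(M(\B);\cO_{\zeta_i^\ba})\cong H_q(U(\A');\cO_{\zeta_i}).
\]
The roots $\zeta_i$ are distinct, so \eqref{eq:split} shows that $\Gamma\otimes\cO$ is a direct summand of $H_q(F(\A');\Z)\otimes\cO$. Hence the $p$-primary part of $\Gamma$ is a direct summand of $H_q(F(\A');\Z)$. This holds for every $p$ dividing $|\Gamma|$, so $\Gamma$ itself is a direct summand.

\subsection{Cutting down the dimension}
\label{subsec:section}
If $\ell=q$, take $\A=\A'$. Otherwise, let $\A$ be the reduced arrangement cut out by $\A'$ on a general linear subspace of dimension $q+2$. By the Lefschetz theorem of Hamm and L\^e \cite{HL}, the pair $(U(\A'),U(\A))$ is $(q+1)$-connected. The same is then true of its cyclic cover $(F(\A'),F(\A))$. Thus $H_q(F(\A);\Z)\cong H_q(F(\A');\Z)$, and Theorem~\ref{theo:main} follows. \qed

\section{Proof of Theorem~\ref{theo:hesse}}
\label{sec:hesse}

The weights $\bt(-1)$ on $\B_3$ are all equal to $-1$, except on three concurrent lines. To correct these three weights, we glue $\B_3$ to the Hesse arrangement along a pencil. This is a fibered version of the parallel connections used in \cite{DS}. Throughout this section, $\K$ is a field.

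\subsection{Local monodromy}
\label{subsec:local}
Let $\cC$ be a line arrangement in $\CP^2$, with weights $\bt$ whose product is $1$. For a point $P$, let $t_P$ be the product of the weights of the lines through $P$. Fix a point $O$ on some line of $\cC$, and call the lines through $O$ \emph{vertical}. Assume that every point at which two non-vertical lines of $\cC$ meet lies on a vertical line of $\cC$. Projection from $O$ then makes $U(\cC)$ a fiber bundle, with fiber a punctured line $\Phi$. The base is a sphere with one puncture for each vertical line of $\cC$.

\begin{lem}
\label{lem:local}
Let $V\in\cC$ be vertical, and let $P_1,\dots,P_m$ be the points of $V$ which lie on at least two non-vertical lines of $\cC$. The eigenvalues of the monodromy about $V$ on $H_1(\Phi;\K_\bt)$ are among $t_V,t_{P_1},\dots,t_{P_m}$. If $t_{P_i}\ne t_V$ for all $i$, this monodromy is diagonalizable.
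\end{lem}

\begin{proof}
Take $\Phi$ close to $V$. Let $\Phi_i\subset\Phi$ be a small punctured disk which surrounds the punctures near $P_i$, and let $\Phi_0$ be the closure of the rest of $\Phi$. Over a small circle about $V$, the bundle is a union of products $\Phi_i\times S^1$. The circle factor is a meridian of $V$ if $i=0$, and a Hopf circle about $P_i$ if $i>0$. So the monodromy acts on the Mayer--Vietoris sequence
\[
\bigoplus_{i=0}^m H_1(\Phi_i;\K_\bt)\to H_1(\Phi;\K_\bt)\to\bigoplus_{i=1}^m H_0(\Phi_0\cap\Phi_i;\K_\bt).
\]
It acts by the scalars $t_V,t_{P_1},\dots,t_{P_m}$ on the summands on the left, and by $t_V$ on the right. The circle $\Phi_0\cap\Phi_i$ has weight $t_{P_i}/t_V$. If none of these ratios is $1$, the right-hand term vanishes, and the middle term is spanned by eigenvectors.
\end{proof}

\subsection{A fiber product}
\label{subsec:product}
The Hesse arrangement is defined by
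$z_1z_2z_3\prod_{a,b}(z_1+\omega^az_2+\omega^bz_3)$.
Its twelve lines form the four singular members of the pencil spanned by $z_1z_2z_3$ and $z_1^3+z_2^3+z_3^3$. Put
\[
x_1=z_1,\qquad x_2=-(z_2+z_3),\qquad x_3=z_4.
\]
The four lines through the base point $O_2=(0:1:-1)$ are given by $x_1(x_1^3-x_2^3)=0$. Each of them contains two further base points, and each of those points lies on three of the other eight lines. The remaining intersections of these eight lines are four double points. One is $(1:0:0)$, which lies on $x_2=0$. The others are the points $(\omega^c:1:1)$, one on each of the three lines given by $8x_1^3+x_2^3=0$.

Let $\cC_1$ be the union of $\B_3$ and the three lines $8x_1^3+x_2^3=0$, and project it from the point $O_1$ where $x_1=x_2=0$. Let $\cC_2$ be the union of the Hesse arrangement and the four lines $x_2(8x_1^3+x_2^3)=0$, and project it from $O_2$. Both arrangements satisfy the assumption of \S\ref{subsec:local}. They have six and eight non-vertical lines, respectively. Their eight vertical lines have the same equations, which we divide into two sets of four:
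\[
\mathcal V_+\colon\ x_2(x_1^3-x_2^3)=0,\qquad\qquad
\mathcal V_-\colon\ x_1(8x_1^3+x_2^3)=0.
\]
Thus $U_1=U(\cC_1)$ and $U_2=U(\cC_2)$ are bundles over the same punctured sphere $T$. Let $\pi=\pi_1(T)$.

Now let $\A$ be the arrangement \eqref{eq:eighteen}, and write $U=U(\A)$. The hyperplanes of $\A$ are given by the fourteen non-vertical equations and the four equations in $\mathcal V_+$. So, if $S\subset U$ is the hypersurface defined by $\mathcal V_-$, then
\[
U\setminus S=U_1\times_T U_2.
\]

Let $\zeta\in\K$ satisfy $\zeta^{18}=1$ and $\zeta\ne1$. By a \emph{splitting} of $\zeta$, we mean weights $\bt'$ on $\cC_1$ and $\bt''$ on $\cC_2$, each with product $1$, such that all non-vertical lines have weight $\zeta$, and
\[
t'_Vt''_V=\zeta\ \text{ for } V\in\mathcal V_+,\qquad\qquad
t'_Vt''_V=1\ \text{ for } V\in\mathcal V_-.
\]
Any choice of the $t'_V$ with product $\zeta^{-6}$ determines a splitting. On $U\setminus S$, the system $\K_\zeta$ is the tensor product of the pullbacks of $\K_{\bt'}$ and $\K_{\bt''}$.

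Let $N_1$ and $N_2$ be the first homology groups of the fibers of $U_1$ and $U_2$, with these coefficients. They are $\pi$-modules. By changing the splitting, we can twist $N_1$ by any character of $\pi$, and $N_2$ by its inverse. The fibers have no twisted homology in degree $0$, so \eqref{eq:coinv} gives
\begin{equation}
\label{eq:factors}
(N_1)_\pi\cong H_1(U_1;\K_{\bt'}),\qquad\qquad (N_2)_\pi\cong H_1(U_2;\K_{\bt''}).
\end{equation}

\begin{lem}
\label{lem:product}
We have $H_0(U;\K_\zeta)=H_1(U;\K_\zeta)=0$, and $H_2(U;\K_\zeta)\cong(N_1\otimes N_2)_\pi$.
\end{lem}

\begin{proof}
For $U\setminus S$ in place of $U$, this follows from \eqref{eq:coinv} and the K\"unneth formula. The hypersurface $S$ is a disjoint union of four fibers of $x_1/x_2$, and each is a product of two punctured lines. Both factors have a puncture of weight $\zeta$: the point $x_3=x_2$ in the first, and the point $z_2=0$ in the second. Hence $H_0(S;\K_\zeta)=H_1(S;\K_\zeta)=0$, and \eqref{eq:gysin} gives the result.
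\end{proof}

\subsection{Comparing characteristics}
\label{subsec:compare}
We now show that the second homology jumps in characteristic $3$.

\begin{prop}
\label{prop:char3}
If $\K=\F_3$, then $H_2(U;\K_{-1})\ne0$.
\end{prop}

\begin{proof}
Let $\bt'$ be $\bt(-1)$ on $\B_3$, and let $\bt''$ be $-1$ on the Hesse arrangement. Give weight $1$ to the lines added in \S\ref{subsec:product}. This is a splitting of $-1$. The module $(N_1\otimes N_2)_\pi$ maps onto $(N_1)_\pi\otimes(N_2)_\pi$, so it suffices to show that both groups in \eqref{eq:factors} are non-zero.

The first maps onto $H_1(U(\B_3);\K_{\bt(-1)})$. By Proposition~\ref{prop:monomial}, this maps onto $\K/3\K=\K$.

For the second, the Hesse pencil maps $U_2$ to a sphere with four punctures. This map is surjective on fundamental groups, since its general fiber is connected. The system $\K_{\bt''}$ is the pullback of the one with weight $-1$ at each puncture, and the latter has two-dimensional first homology.
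\end{proof}

\begin{prop}
\label{prop:char0}
If $\K$ has characteristic $0$ and $\zeta^9=-1$, then $H_2(U;\K_\zeta)=0$.
\end{prop}

\begin{proof}
The order of $\zeta$ is $2$, $6$, or $18$. Suppose $(N_1\otimes N_2)_\pi\ne0$. Then there is a non-zero, $\pi$-invariant pairing $N_1\times N_2\to\K$. Dividing by its left and right kernels, we obtain non-zero quotients $Q_1$ of $N_1$ and $Q_2$ of $N_2$ which are dual $\pi$-modules.

By Lemma~\ref{lem:local}, the possible eigenvalues of the monodromy about $V\in\mathcal V_+$ are as follows.
\[
\begin{array}{c|c|c}
V & \text{on } N_1 & \text{on } N_2\\ \hline
x_1=\omega^c x_2 & t'_V,\ \ t'_V\zeta^2 & t''_V,\ \ t''_V\zeta^3\\
x_2=0 & t'_V,\ \ t'_V\zeta^3 & t''_V,\ \ t''_V\zeta^2
\end{array}
\]
Since $\zeta^3\ne1$, in each row the monodromy is diagonalizable on one of $N_1$, $N_2$. By duality, it is diagonalizable on both $Q_1$ and $Q_2$, with mutually inverse eigenvalues. The product of an eigenvalue on $N_1$ and one on $N_2$ is $\zeta$, $\zeta^3$, $\zeta^4$, or $\zeta^6$. If $\zeta$ has order $18$, none of these is $1$, and we have a contradiction.

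If $\zeta$ has order $6$, only the last product is $1$, so only the second entry of each box can occur on $Q_1$ or $Q_2$. If $\zeta=-1$, one box in each row contains a single value. In both cases, the monodromy about each $V\in\mathcal V_+$ acts on $Q_1$ by a scalar. By Lemma~\ref{lem:local}, the same holds for the three lines $8x_1^3+x_2^3=0$, where the scalar is $t'_V$. Loops about these seven lines generate $\pi$, so $\pi$ acts on $Q_1$ through a character. After changing the splitting, we may assume that $\pi$ acts trivially on $Q_1$ and $Q_2$. In particular, both groups in \eqref{eq:factors} are non-zero.

Suppose $\zeta$ has order $6$, and let $V$ be the line $x_2=0$ of $\cC_2$. The eigenvalue on $Q_2$ is $t''_V\zeta^2$, so $t''_V=\zeta^{-2}$. Since eight lines of $\cC_2$ miss $O_2$, we also have $t''_{O_2}=\zeta^{-8}$. Now project from the point $P=(1:0:0)$ of $V$ instead. To meet the assumption of \S\ref{subsec:local}, add lines through $P$ with weight $1$; the first homology of the new complement maps onto $H_1(U_2;\K_{\bt''})$. The only point of $V$ lying on at least two lines which miss $P$ is $O_2$. By Lemma~\ref{lem:local}, the eigenvalues about $V$ for the new projection are among $\zeta^{-2}$ and $\zeta^{-8}$. Neither is $1$, so \eqref{eq:coinv} gives $H_1(U_2;\K_{\bt''})=0$. This is a contradiction.

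Finally, suppose $\zeta=-1$. The eigenvalue $1$ occurs on $N_1$ and on $N_2$ about every vertical line. This forces $t'_V=1$ on the six lines $(x_1^3-x_2^3)(8x_1^3+x_2^3)=0$. On the line $x_2=0$ it forces $t''_V=1$, and so $t'_V=-1$. The weights $\bt'$ have product $1$, so the line $x_1=0$ also has weight $-1$. Thus $\bt'$ is $\bt(-1)$ on $\B_3$, and the monodromy of $N_1$ about the three added lines is trivial. Applying \eqref{eq:coinv} to $U(\B_3)$, we get $(N_1)_\pi\cong H_1(U(\B_3);\K_{\bt(-1)})$. This group vanishes by \eqref{eq:cds}, which is again a contradiction.
\end{proof}

\subsection{Integral homology}
\label{subsec:integral}
Since $3$ divides $|\A|=18$, the decomposition \eqref{eq:split} is not available. Instead, let $\Lambda=\Z_3[s]/(s^9+1)$. This is a local ring with residue field $\F_3$, in which $s$ maps to $-1$. It is a direct factor of $\Z_3[s]/(s^{18}-1)$. Let $C$ be the chain complex of a finite cell complex homotopy equivalent to $U$, with coefficients in $\Lambda_s$. By \eqref{eq:shapiro}, $H_2(C)$ is a direct summand of $H_2(F(\A);\Z)\otimes\Z_3$.

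By Lemma~\ref{lem:product}, the complex $C\otimes_\Lambda\F_3$ has no homology in degrees $0$ and $1$. Nakayama's Lemma gives first $H_0(C)=0$, and then $H_1(C)=0$. Therefore
\[
H_2(C)\otimes_\Lambda\F_3\cong H_2(C\otimes_\Lambda\F_3),
\]
which is non-zero by Proposition~\ref{prop:char3}. On the other hand, for $\K=\overline{\Q}_3$, Proposition~\ref{prop:char0} gives
\[
H_2(C)\otimes_{\Z_3}\K\cong\bigoplus_{\zeta^9=-1}H_2(U;\K_\zeta)=0.
\]
So $H_2(C)$ is a non-zero finite $3$-group, and Theorem~\ref{theo:hesse} follows. \qed

\end{document}
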